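\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oN}{\overline{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
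\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Quantum cohomology of cotangent bundles]{Equivariant Quantum Cohomology of Cotangent Bundles of Flag Varieties via Euler Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the quantum cohomology of the cotangent bundle of any flag variety $G/P$ has an enumerative and positive Schubert calculus. The relevant basis consists of the stable envelopes divided, in the quantum ring, by the class of the zero section. Its non-equivariant structure constants are signed Euler characteristics of the spaces of maps $\PP^1\to G/P$ through three general Schubert cells. We prove that, after multiplication by an explicit polynomial in the quantum parameters, the equivariant structure constants are non-negative combinations of square-free monomials in the fractions $\alpha/(\hbar-\alpha)$, where $\alpha$ is a positive root. As an application we prove positivity of quantum triple Schubert calculus for all partial flag manifolds and their cotangent bundles. This includes a conjecture of Korff and Vasilev for Grassmannians.
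\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two facts underlie the quantum Schubert calculus of a flag variety $X=G/P$. The structure constants in the Schubert basis count rational curves through three general Schubert varieties \cite{FP}, and their torus-equivariant refinements are polynomials in the positive roots with non-negative coefficients \cite{Mi2}. The second property is known as Graham positivity.

Since the work of Braverman, Maulik and Okounkov \cite{BMO,MO} this theory has been understood as the limit $\hbar\to\infty$ of a richer one, the equivariant quantum cohomology of the cotangent bundle $T^*X$. There the Schubert classes are replaced by stable envelopes, and multiplication by a divisor is known explicitly \cite{BMO,Su}. As far as we know, neither of the two facts above has been extended to arbitrary quantum products on $T^*X$. Korff and Vasilev \cite{KV} recently described the limiting theory for Grassmannians by a Clifford algebra. They noted that comparable formulae for higher flag varieties and for cotangent bundles are missing, and they conjectured a refined positivity in three sets of variables. In this article we establish both facts for $T^*X$ in all Lie types, by geometric means, and obtain their conjecture in the limit.

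\subsection{Quantum Segre classes and Euler characteristics}
Let $X_w=BwP/P$ and $X^w=B^-wP/P$ be the Schubert \emph{cells}, where $w$ runs over the set $W^P$ of minimal coset representatives. Let $\St_w$ and $\St^w$ be the corresponding stable envelopes, and let $\e$ be the class of the zero section of $T^*X$. We write $\hbar$ for the weight of the scaling action on the fibres and $\star$ for the quantum product of $T^*X$.

At $q=0$ the classes which multiply well are the Segre classes $\St^w/\e$; see \cite{KZ}. Our starting point is to carry out this division in the quantum ring. We define the \emph{quantum Segre classes} and their structure constants by
\begin{equation}\label{eq:def}
\cS^w=\St^w\star\,\e^{\star(-1)},\qquad
\cS^u\star\cS^v=\sum_{w,d}q^d\,C_{uv}^{w,d}\,\cS^w .
\end{equation}
For a curve class $d$ put $|d|=\int_dc_1(X)$. For general $g_0,g_1,g_\infty\in G$ let $M_d(u,v,w)$ be the variety of morphisms $f:\PP^1\to X$ of degree $d$ with
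\[
f(0)\in g_0X^u,\qquad f(1)\in g_1X^v,\qquad f(\infty)\in g_\infty X_w .
\]
It is either empty or smooth of dimension $\delta=|d|+\ell(w)-\ell(u)-\ell(v)$.

\begin{thm}\label{thm:euler}
Let $D$ be the boundary of the space $\oM_d$ of three-pointed genus zero stable maps to $X$ of degree $d$. Then
\begin{equation}\label{eq:intro-log}
C_{uv}^{w,d}=\int_{\oM_d}e\big(\Omega^1(\log D)\otimes\C_\hbar\big)\,
\ev_0^*\frac{\St^u}{\e}\,\ev_1^*\frac{\St^v}{\e}\,\ev_\infty^*\frac{\St_w}{\e},
\end{equation}
where the fractions are taken in the classical ring. When the parameters of the maximal torus are set to zero,
\begin{equation}\label{eq:intro-chi}
C_{uv}^{w,d}=(-1)^{\delta}\,\chi\big(M_d(u,v,w)\big).
\end{equation}
\end{thm}

For $\delta=0$ the right side of \eqref{eq:intro-chi} is a Gromov--Witten invariant of $X$. So the cotangent bundle records the remaining families of curves as well, each through its Euler characteristic. Only maps with smooth domain occur in \eqref{eq:intro-chi}.

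\subsection{Graham positivity for cotangent bundles}
Let $R^+$ be the set of positive roots, $R_P^+$ the subset belonging to the Levi factor of $P$, and $2\rho_P$ the sum of the roots in $R_P^+$. Write $d(\alpha)\in H_2(X,\Z)$ for the class of the coroot $\alpha^\vee$. Set $\bar q^{\,d}=(-1)^{|d|}q^d$ and
\begin{equation}\label{eq:Delta}
\Delta_X=\prod_{\substack{\alpha\in R^+\setminus R_P^+\\ \langle2\rho_P,\alpha^\vee\rangle\in\{0,1\}}}\big(1-\bar q^{\,d(\alpha)}\big).
\end{equation}
For $G/B$ this is $\prod_{\alpha>0}(1-q^{\alpha^\vee})$, and for $\Gr(k;n)$ it is $(1-(-1)^nq)^{\min(k,n-k)}$.

\begin{thm}\label{thm:pos}
For every $X=G/P$ and all $u,v,w\in W^P$ there are integers $k_{d,I}\ge0$ such that
\[
\Delta_X\sum_dq^d\,C_{uv}^{w,d}=\sum_d\sum_{I\subset R^+}k_{d,I}\;q^d\prod_{\alpha\in I}\frac{\alpha}{\hbar-\alpha}.
\]
\end{thm}

The factor $\Delta_X$ cannot be omitted, already for $\PP^2$; see Example \ref{ex:Pn}. For $G/B$ the series $\Delta_X^{-1}$ has non-negative coefficients, so the $C_{uv}^{w,d}$ are themselves positive. The same holds for $(1-q^{\alpha^\vee})\Delta_X^{-1}$, and the two theorems combine to a purely topological statement.

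\begin{cor}
For $X=G/B$ the numbers $\chi_d=(-1)^{\delta}\chi(M_d(u,v,w))$ satisfy $0\le\chi_d\le\chi_{d+\alpha^\vee}$ for every degree $d$ and every $\alpha\in R^+$.
\end{cor}

\subsection{Applications: quantum triple Schubert calculus}
Let $X$ be a manifold of partial flags in $\C^n$, with equivariant parameters $y_1,\dots,y_n$ and Schubert classes $\sigma^v=\fS_v(x;y)$. Denote the quantum product of $X$ itself by $\star_X$. In triple Schubert calculus one multiplies $\sigma^v$ by the class of a double Schubert polynomial in a second set of parameters $z_1,\dots,z_n$.

\begin{thm}\label{thm:triple}
For all $u,v\in W^P$, each coefficient in
\[
\fS_u(x;z)\star_X\sigma^v=\sum_{w,d}q^d\,C_{uv}^{w,d}(y,z)\,\sigma^w
\]
is a non-negative integer combination of products of distinct factors $y_i-z_j$. In particular, the conjecture in \cite[\S4.5]{KV} is true.
\end{thm}

This is the leading term of a positivity theorem for $T^*X$, Corollary \ref{cor:cot-triple}. At $q=0$, positivity in the differences $y_i-z_j$ is due to Gao and Xiong \cite{GX}. The quantum coefficients for complete flags are the subject of recent work of Samuel \cite{Sam}.

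\subsection{The connection with earlier work}
The case $d=0$ of \eqref{eq:intro-chi} follows from the identification of stable envelopes with Chern--Schwartz--MacPherson classes \cite{RV,AMSS} and Sch\"urmann's transversality formula \cite{Sch}. The sign of $\chi(M_0(u,v,w))$ was determined by Sch\"urmann, Simpson and Wang \cite{SSW}. Knutson and Zinn-Justin \cite{KZ} gave puzzle rules at $q=0$ for flags with few steps. The leading term of Theorem \ref{thm:pos} as $\hbar\to\infty$ gives back Mihalcea's theorem \cite{Mi2}. A precursor of \eqref{eq:intro-log} is Negu\c t's theorem \cite{Neg} that integrals of Chern polynomials over Laumon spaces solve the Calogero--Sutherland system. The rings considered here are studied through shift operators in \cite{CCCL}.

As in \cite{Mi1,KV}, we identify a ring by its Chevalley formula, and for this we rely on Su's theorem \cite{Su}. The proof of positivity adapts three known ideas: moving one Schubert condition by a solvable group, as in \cite{AGM}; the vanishing theorem for a local system with non-trivial monodromy at infinity \cite{EV}; and the use of intersection cohomology on Drinfeld's compactification \cite{FFKM,BFGM}. The last of these produces the factor $\Delta_X$. Our proof is geometric and does not give a combinatorial rule for the integers $k_{d,I}$.

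\section{Preliminaries}
This section fixes conventions and states the results which we quote. All varieties are complex.

\subsection{Flag varieties and their cotangent bundles}
Let $G$ be semisimple and simply connected, with opposite Borel subgroups $B=TU$ and $B^-$, and let $P\supset B$. The $T$-stable curves through the fixed point $u\in W^P$ are indexed by $\alpha\in R^+\setminus R_P^+$. The curve indexed by $\alpha$ has class $d(\alpha)$, and its other fixed point is the minimal representative $u_\alpha$ of $us_\alpha W_P$.

Embed $X$ in $\prod_i\PP(V_i)$ using the fundamental representations attached to $P$, and let $L=\mathcal O(1,\dots,1)$. We also write $L$ for the equivariant first Chern class. Its restrictions to the $T$-fixed points are pairwise distinct. The extremal weight section $p_w\in H^0(X,L)$ satisfies
\[
X^w=\overline{X^w}\cap\{p_w\ne0\},\qquad X_w=\overline{X_w}\cap\{p_w\neq0\}.
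\]

We work equivariantly for a torus $A$ which acts on $X$ through the image of $T$ in $\operatorname{Aut}X$. The reader may take $A=T$ until Section \ref{sec:triple}. Let $\C^*$ scale cotangent fibres with weight $\hbar$, let $\FF$ be the fraction field of $H^*_{A\times\C^*}(\mathrm{pt})$, and put
\[
H=H^*_{A\times\C^*}(T^*X)\otimes\FF=H_A^*(X)\otimes\FF .
\]
The class $\e=e(T^*X\otimes\C_\hbar)$ is invertible in $H$, and the Poincar\'e pairing of $T^*X$ is $(a,b)=\int_Xab/\e$. The genus zero Gromov--Witten invariants of $T^*X$ define the commutative and associative product $\star$ on $H[[q]]$. We do not twist $q$ by a sign.

\subsection{Characteristic cycles}\label{sec:cc}
An invariant constructible function on a smooth $A$-variety $M$ has a unique expansion $\varphi=\sum_Ym_Y(-1)^{\dim Y}\mathrm{Eu}_Y$ in local Euler obstructions of invariant subvarieties. We put
\[
\cc(\varphi)=\sum_Ym_Y\,[T_Y^*M]\in H^*_{A\times\C^*}(T^*M)=H_A^*(M)[\hbar].
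\]
We need two standard facts.
\begin{itemize}
\item If $\varphi$ is the stalkwise Euler characteristic of a perverse sheaf, then all $m_Y\ge0$; see \cite{KS}.
\item One has $\cc(\varphi)=\sum_i(-\hbar)^ic_i(\varphi)$, where $c_i(\varphi)$ is the $i$-dimensional part of the equivariant Chern--Schwartz--MacPherson class \cite{Oh1}; see \cite{AMSS}.
\end{itemize}
For $Y\subset M$ smooth and locally closed we abbreviate $\cc(Y)=\cc((-1)^{\dim Y}1_Y)$. Then $\e=\cc(X)$. With a suitable polarisation the stable envelopes are $\St^w=\cc(X^w)$ and $\St_w=\cc(X_w)$ \cite{RV,AMSS}, and we take this as their definition.

By a \emph{log pair} we mean a smooth Deligne--Mumford stack $\cY$ with an $A$-action and an invariant normal crossing divisor $D$. Its \emph{interior} is $\cY\setminus D$, and we set
\[
\Lambda(\cY)=e\big(\Omega^1_{\cY}(\log D)\otimes\C_\hbar\big)=\hbar^{\dim\cY}+\text{lower powers of }\hbar .
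\]
All our stacks are separated quotients of quasi-projective varieties by linear algebraic groups; see \cite[Appendix A]{GP} for stable maps. The Euler characteristic $\chi$ of a stack weights each point by the inverse order of its automorphism group.

\begin{lemma}\label{lem:push}
Let $r:\cY\to M$ be a proper equivariant map from a log pair to a smooth quasi-projective variety, and let $\varphi(m)=\chi(r^{-1}(m)\setminus D)$. Then $r_*\Lambda(\cY)=\cc((-1)^{\dim\cY}\varphi)$.
\end{lemma}
For varieties this is well known. The extension to stacks is explained in Appendix \ref{app}.

\subsection{The quantum Chevalley formula}
In our normalisation the main result of \cite{Su}, due for $P=B$ to \cite{BMO}, reads as follows.

\begin{thm}[Su]\label{thm:Su}
There is a scalar $c(q)\in\FF[[q]]$ such that, for all $u\in W^P$,
\[
L\star\St^u=L\cdot\St^u+c(q)\St^u
-\hbar\sum_{\alpha\in R^+\setminus R_P^+}(-1)^{\ell(u)+\ell(u_\alpha)}\,(L\cdot d(\alpha))\,
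\frac{\bar q^{\,d(\alpha)}}{1-\bar q^{\,d(\alpha)}}\,\St^{u_\alpha}.
\]
\end{thm}

\begin{remark}
Sign conventions differ between sources, so we indicate how to check ours. The quantum part of $L\star$ is $\hbar$ times a Steinberg correspondence. The matrix of the latter in the stable basis is constant and can be read off modulo $\hbar$. There $\St^u$ and $\St_w$ are supported at $u$ and $w$, with values $(-1)^{\dim X-\ell(u)}e(T_uX)$ and $(-1)^{\ell(w)}e(T_wX)$. Let $f$ be the $m$-fold cover, of degree $d$, of an invariant curve joining $u$ and $w$. By Serre duality the weights of $H^1(f^*T^*X)$ cancel the interior weights of $H^0(f^*TX)$ up to sign. So, to first order in $\hbar$, the contribution of $f$ to the localised two-point invariant is $-\hbar(-1)^{|d|+\dim X}/(m\,e(T_uX)e(T_wX))$. Multiplying by $L\cdot d$ and summing over $m$ gives the stated coefficient.
\end{remark}

\subsection{Stable maps and quasimaps}\label{sec:QM}
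Let $\oM_d$ be the stack of genus zero stable maps to $X$ with three markings labelled $0,1,\infty$. For $d\neq0$ let $\oN_d$ be the stack with two markings labelled $1,2$. With their boundaries these are proper log pairs, of dimensions $\dim X+|d|$ and $\dim X+|d|-1$, on which $G$ acts \cite{FP}. The interior $M_d$ of $\oM_d$ is the variety of morphisms $\PP^1\to X$ of degree $d$. For $p\in\{0,1,\infty\}$ and $0\neq d'\le d$ there is a boundary divisor
\[
D_{p,d'}\cong\oN_{d'}\times_X\oM_{d-d'}
\]
on which $p$ lies on a subcurve of degree $d'$ carrying no other marking. Put $D_p=\bigcup_{d'}D_{p,d'}$. The remaining boundary divisors parametrise curves with an unmarked tail.

Let $Q_d\subset\prod_i\PP(V_i\otimes H^0(\PP^1,\mathcal O(d_i)))$ be Drinfeld's projective variety of quasimaps, with ample bundle $\cH=\mathcal O(1,\dots,1)$. A point of $Q_d$ is a morphism $\PP^1\to X$ of degree $d-\theta$ together with a \emph{defect} $\sum_j\theta_jx_j$. Here the $x_j\in\PP^1$ are distinct and the $\theta_j$ are non-zero effective classes with sum $\theta$. Contracting all components except the central one defines a $G$-equivariant proper surjection $\pi:\oM_d\to Q_d$, which is an isomorphism over $M_d$ \cite{Giv,FFKM}. The preimage of the locus with a defect at $p$ is $D_p$, and equivariantly
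\begin{equation}\label{eq:divisor}
\pi^*c_1(\cH)=\ev_p^*L+\sum_{d'}(L\cdot d')\,[D_{p,d'}],\qquad p=0,1,\infty .
\end{equation}
Indeed, on the universal curve the pull-back of $L$, twisted $L\cdot d'$ times by each divisor of contracted subcurves of degree $d'$, descends to $\pi^*\cH\boxtimes\mathcal O(L\cdot d)$ on $\oM_d\times\PP^1$. One then restricts to the marking $p$; compare \cite{LP}.

A section $\xi$ of $L$ is the restriction of a multilinear form on $\prod_iV_i$. Evaluating this form at the value of a quasimap at $p$ gives a section of $\cH$. It vanishes at $f$ exactly when $f$ has a defect at $p$ or $\xi(f(p))=0$.

Finally, let $\check{\mathfrak u}$ be the nilradical of the Langlands dual parabolic subalgebra, graded by $H_2(X,\Z)$. Let $\check{\mathfrak u}^{f}$ be the kernel of a principal nilpotent element of the dual Levi subalgebra, and put $\kappa(\theta)=\dim\operatorname{Sym}(\check{\mathfrak u}^f)_\theta$.

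\begin{thm}[{\cite[\S7]{BFGM}}]\label{thm:IC}
The stalk of $\IC_{Q_d}[-\dim Q_d]$ at a quasimap with defect $\sum_j\theta_jx_j$ lies in even degrees and has total dimension $\prod_j\kappa(\theta_j)$.
\end{thm}

The result is proved there for the stack $\overline{\operatorname{Bun}}_P$. The variety $Q_d$ is smooth over this stack, because the trivial bundle is open in $\operatorname{Bun}_G(\PP^1)$. The number of irreducible summands of an $\mathfrak{sl}_2$-module is the number of its weights equal to $0$ or $1$. Therefore
\begin{equation}\label{eq:kappa}
\sum_\theta\kappa(\theta)\,\bar q^{\,\theta}=\Delta_X^{-1}.
\end{equation}

\section{Equivariant quantum Schubert calculus via Euler characteristics}
For $a,b,c\in H$ define the \emph{logarithmic invariants}
\[
\langle a,b,c\rangle_d=\int_{\oM_d}\Lambda(\oM_d)\,\ev_0^*\frac a\e\,\ev_1^*\frac b\e\,\ev_\infty^*\frac c\e,
\qquad \langle a,b,c\rangle=\sum_dq^d\langle a,b,c\rangle_d ,
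\]
extended $\FF[[q]]$-linearly. We first express them through Euler characteristics and then compare them with the quantum product.

\subsection{Moving cells}
The three Schubert conditions cannot in general be both torus invariant and transverse. We therefore let the first one vary in a family. Let $V$ be a representation of $A$ with weights $\gamma_1,\dots,\gamma_N$, and put $\e_V=\cc(V)=\prod_i(\hbar-\gamma_i)$.

\begin{defn}\label{def:moving}
A \emph{moving cell} is a smooth, irreducible, $A$-stable, locally closed subvariety $\Gamma\subset V\times X$ with two properties.
\begin{itemize}
\item[(a)] $\Gamma=\overline\Gamma\cap\{\xi\ne0\}$ for some section $\xi$ of the pull-back of $L$ to $V\times X$.
\item[(b)] There is a projective $A$-equivariant resolution $\widetilde\Gamma\to\overline\Gamma$, an isomorphism over $\Gamma$, such that $\widetilde\Gamma\setminus\Gamma$ is a simple normal crossing divisor and every stratum of $\widetilde\Gamma$, including the open one, is smooth over $X$.
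\end{itemize}
Identifying $H_A^*(V\times X)$ with $H_A^*(X)$, we put $\St(\Gamma)=\cc(\Gamma)/\e_V\in H$.
\end{defn}

Fix Bott--Samelson resolutions $\widetilde X^v$ and $\widetilde X_w$ of the closures of the cells. They are equivariant for $B^-$ and $B$ respectively, and are log pairs with interiors $X^v$ and $X_w$.

\begin{example}\label{ex:standard}
Let $V=\operatorname{Lie}U$, identified with $U$ by the exponential map. Its weights are the positive roots. Put $\Gamma=\{(g,x):x\in gX^u\}$. Property (a) holds with $\xi(g,x)=p_u(g^{-1}x)$. Property (b) holds with $\widetilde\Gamma=U\times\widetilde X^u$, because $\operatorname{Lie}U+\operatorname{Lie}B^-=\mathfrak g$. The automorphism $(g,x)\mapsto(g,gx)$ carries $U\times X^u$ to $\Gamma$ and is the identity on $\{1\}\times X$. Hence $\St(\Gamma)=\St^u$.
\end{example}

Given a moving cell and $v,w\in W^P$, consider the log pair $\widetilde\Pi=\widetilde\Gamma\times\widetilde X^v\times\widetilde X_w$, with interior $\Pi=\Gamma\times X^v\times X_w$. It maps properly to $V\times X^3$.

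\begin{lemma}\label{lem:trans}
Let $\cY\to X^3$ be a $G$-equivariant morphism and $\Sigma$ a stratum of $\widetilde\Pi$. Then the action map $G\times(\cY\times_{X^3}\Sigma)\to\cY$ is smooth of relative dimension $\dim G+\dim\Sigma-3\dim X$.
\end{lemma}
\begin{proof}
The map is a base change of the action map $G\times\Sigma\to X^3$, so it suffices to show that the latter is a submersion along $\{1\}\times\Sigma$. By (b) the first factor of $\Sigma$ covers the tangent space of the first copy of $X$. The other two factors are stable under $B^-$ and $B$. They cover the remaining directions together with $G$, since $\mathfrak g\oplus\mathfrak g$ is the sum of the diagonal and $\operatorname{Lie}B^-\oplus\operatorname{Lie}B$.
\end{proof}

Apply the lemma to the strata of $\oM_d$. It shows that $\widetilde Z_d=\oM_d\times_{X^3}\widetilde\Pi$ is a log pair, with boundary the union of the preimages of the two boundaries. Its interior is
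\[
Z_d=\{(b,f)\in V\times M_d:(b,f(0))\in\Gamma,\ f(1)\in X^v,\ f(\infty)\in X_w\}.
\]
If it is not empty, its dimension is
\[
n_d=N+\delta_d,\qquad \delta_d=|d|+\ell(w)-\ell(v)-\operatorname{codim}\Gamma .
\]
Let $\varphi_d(b)$ be the Euler characteristic of the fibre of $Z_d$ over $b\in V$.

\begin{prop}\label{prop:chi}
We have $\langle\St(\Gamma),\St^v,\St_w\rangle_d=\cc((-1)^{n_d}\varphi_d)/\e_V$.
\end{prop}
\begin{proof}
By transversality, the logarithmic cotangent bundle of $\widetilde Z_d$ is, in equivariant $K$-theory, the sum of those of $\oM_d$ and $\widetilde\Pi$ minus $\Omega^1_{X^3}$. Thus
\[
\Lambda(\widetilde Z_d)=\Lambda(\oM_d)\,\Lambda(\widetilde\Pi)\big/\big(\ev_0^*\e\,\ev_1^*\e\,\ev_\infty^*\e\big).
\]
By Lemma \ref{lem:push}, $\Lambda(\widetilde\Pi)$ pushes forward to $\cc(\Gamma)\otimes\St^v\otimes\St_w$ on $V\times X^3$. Base change and the projection formula then show that $\Lambda(\widetilde Z_d)$ pushes forward to $\langle\cc(\Gamma),\St^v,\St_w\rangle_d$ on $V$. By Lemma \ref{lem:push} again, this push-forward is $\cc((-1)^{n_d}\varphi_d)$.
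\end{proof}

The same arguments apply with the first factor omitted. Let $\cY$ be a proper log pair with an action of $G$ and an equivariant map $(\ev_1,\ev_2)$ to $X^2$. Then
\begin{equation}\label{eq:two}
\int_\cY\Lambda(\cY)\,\ev_1^*\frac{\St^u}{\e}\,\ev_2^*\frac{\St_w}{\e}=(-1)^{\dim\cY-\dim X+\ell(w)-\ell(u)}\,\chi(\mathcal Z),
\end{equation}
where $\mathcal Z$ is the preimage of $X^u\times X_w$ in the interior of $\cY$. This Euler characteristic can be computed on the $T$-fixed points of the coarse space. Taking $\cY=X$ we recover the duality
\begin{equation}\label{eq:dual}
(\St^u,\St_w)=\delta_{uw}.
\end{equation}

\subsection{The logarithmic Chevalley formula}
For $d\ne0$ define an operator $K_d$ on $H$ by
\[
K_d\,a=(\ev_2)_*\Big(\Lambda(\oN_d)\,\ev_1^*\frac a\e\Big).
\]

\begin{lemma}\label{lem:K}
The operator $K=L+\hbar\sum_{d\ne0}q^d(L\cdot d)K_d$ equals $(L\star)-c(q)$.
\end{lemma}
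\begin{proof}
By \eqref{eq:dual}, the coefficient of $\St^w$ in $K_d\St^u$ is the integral \eqref{eq:two} for $\cY=\oN_d$. A $T$-fixed two-pointed map with smooth domain is an $m$-fold cover of a $T$-stable curve, totally ramified at the two markings. Its automorphism group has order $m$. Since $\dim\oN_d=\dim X+|d|-1$, we obtain
\[
K_d\St^u=-(-1)^{|d|}\sum_{m\,d(\alpha)=d}\frac{(-1)^{\ell(u)+\ell(u_\alpha)}}{m}\,\St^{u_\alpha},
\]
where the sum is over pairs $(m,\alpha)$. The factor $L\cdot d=m\,(L\cdot d(\alpha))$ cancels the denominator. Summing over $m\geq1$ gives the last term in Theorem \ref{thm:Su}.
\end{proof}

\begin{lemma}\label{lem:axioms}
For all $a,b,c\in H[[q]]$,
\[
\langle Ka,b,c\rangle=\langle a,Kb,c\rangle\qquad\text{and}\qquad\langle\e,b,c\rangle=(b,c).
\]
\end{lemma}
\begin{proof}
The residue sequence shows that the logarithmic cotangent bundle of $\oM_d$ restricts on $D_{p,d'}$ to an extension of the trivial line bundle by the logarithmic cotangent bundle of $D_{p,d'}$. The fibre product $\oN_{d'}\times_X\oM_{d-d'}$ is transverse on all strata, because $X$ is homogeneous. Hence
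\[
\Lambda(\oM_d)\big|_{D_{p,d'}}=\hbar\,\Lambda(\oN_{d'})\,\Lambda(\oM_{d-d'})\big/\ev_{\rm node}^*\e .
\]
Now insert $\pi^*c_1(\cH)$ into the integral defining $\langle a,b,c\rangle_d$. By \eqref{eq:divisor} with $p=0$, the result is
\[
\langle La,b,c\rangle_d+\hbar\sum_{d'}(L\cdot d')\,\langle K_{d'}a,b,c\rangle_{d-d'}.
\]
With $p=1$ we get the same expression with the operators acting on $b$. Summing over $d$ proves the first identity.

For the second, note that $\langle\e,b,c\rangle_0=(b,c)$. Let $d\neq0$. The group $\C^*$ of automorphisms of $\PP^1$ fixing $1$ and $\infty$ acts on each fibre of $(\ev_1,\ev_\infty):M_d\to X^2$. It has no fixed points, since the maps are not constant. So all fibres have Euler characteristic zero, and Lemma \ref{lem:push} gives $(\ev_1,\ev_\infty)_*\Lambda(\oM_d)=0$. Thus $\langle\e,b,c\rangle_d=0$.
\end{proof}

\subsection{The product formula}
\begin{thm}\label{thm:product}
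For all $a,b,c\in H[[q]]$ we have
$\big(a\star b\star\e^{\star(-1)},\,c\big)=\langle a,b,c\rangle$.
\end{thm}
\begin{proof}
The class $L$ separates the fixed points, so its first $|W^P|$ powers $1,L,L^2,\dots$ form a basis of $H$. The corresponding quantum powers are therefore a basis of $H[[q]]$ over $\FF[[q]]$. By Lemmas \ref{lem:K} and \ref{lem:axioms}, the identity
\[
\langle x\star a,b,c\rangle=\langle a,x\star b,c\rangle
\]
holds for $x=L$, and hence for every $x\in H[[q]]$. Taking $x=a\star\e^{\star(-1)}$ gives
\[
\langle a,b,c\rangle=\langle x\star\e,b,c\rangle=\langle\e,x\star b,c\rangle=(x\star b,c).\qedhere
\]
\end{proof}

For a moving cell put $\cS(\Gamma)=\St(\Gamma)\star\e^{\star(-1)}$. Theorem \ref{thm:product} and \eqref{eq:dual} give
\begin{equation}\label{eq:expand}
\cS(\Gamma)\star\cS^v=\sum_w\langle\St(\Gamma),\St^v,\St_w\rangle\,\cS^w .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
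Formula \eqref{eq:intro-log} is \eqref{eq:expand} for the moving cell of Example \ref{ex:standard}. Now forget the action of $T$ in Proposition \ref{prop:chi}. The class $\cc(\varphi_d)$ can then be computed after restriction to a dense open subset of $V$ on which $\varphi_d$ is constant. There it equals $(-1)^N\varphi_d(b)\,\e_V$ for general $b$. Hence $C_{uv}^{w,d}$ specialises to $(-1)^\delta\varphi_d(b)$. The triples $(g,1,1)$ with $g\in U$ sweep out a dense subset of $G^3$ under the diagonal left action of $G$ and the right action of $B^-\times B^-\times B$. So $\varphi_d(b)=\chi(M_d(u,v,w))$ for general $b$.
\end{proof}

\section{Positivity}
We prove the following statement. By \eqref{eq:expand} and Example \ref{ex:standard} it contains Theorem \ref{thm:pos}.

\begin{thm}\label{thm:general}
Let $\Gamma\subset V\times X$ be a moving cell and $v,w\in W^P$. There are integers $k_{d,I}\ge0$ with
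\[
\Delta_X\,\langle\St(\Gamma),\St^v,\St_w\rangle=\sum_d\sum_{I\subset\{1,\dots,N\}}k_{d,I}\;q^d\prod_{i\in I}\frac{\gamma_i}{\hbar-\gamma_i}.
\]
\end{thm}

The variety $Z_d$ is in general not affine, so Artin's vanishing theorem does not apply to it. We enlarge it to an affine variety by allowing defects away from the marked points. The next two subsections construct a perverse sheaf from this enlargement and account for the added quasimaps.

\subsection{A vanishing theorem on the space of quasimaps}
Let $Q_d^\circ\subset Q_d$ be the open set of quasimaps without defect at $0$, $1$ and $\infty$. Put
\[
\cU_d=Q_d^\circ\times_{X^3}\Pi\subset V\times Q_d,\qquad r:\cU_d\to V .
\]
Let $\xi_0,\xi_1,\xi_\infty$ be the sections of $\cH$ on $V\times Q_d$ obtained, as in Section \ref{sec:QM}, by evaluating $\xi$ at $0$, $p_v$ at $1$ and $p_w$ at $\infty$. The open set $\{\xi_0\xi_1\xi_\infty\neq0\}$ is affine, since $\cH$ is ample. It lies in $V\times Q_d^\circ$, and by Definition \ref{def:moving}(a) it contains $\cU_d$ as a closed subset. Hence $\cU_d$ is affine.

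Let $\cP$ be the pull-back of $\IC_{Q_d}[n_d-\dim Q_d]$ to $\cU_d$. By Lemma \ref{lem:trans} the action map $G\times\cU_d\to Q_d^\circ$ is smooth of relative dimension $\dim G+n_d-\dim Q_d$. As $\IC_{Q_d}$ is $G$-equivariant, it follows that $\C_G[\dim G]\boxtimes\cP$ is perverse. So $\cP$ is perverse.

Choose a rank one local system on $\C^*$ whose monodromy has infinite order. Let $\cL$ be its pull-back under the invertible function
\[
\xi_0\xi_1/\xi_\infty^2:\cU_d\to\C^*.
\]

\begin{prop}\label{prop:perverse}
The complex $Rr_!(\cP\otimes\cL)$ is a perverse sheaf on $V$.
\end{prop}
\begin{proof}
Consider the three sections $\xi_p$ on $\widetilde Z_d$. The zero set $E_p$ of $\xi_p$ is the union of the preimage of $D_p$ and the preimage of the boundary of the corresponding factor of $\widetilde\Pi$. By Lemma \ref{lem:trans}, $E=E_0\cup E_1\cup E_\infty$ is a normal crossing divisor and no two of the $E_p$ share a component. Therefore $\xi_0\xi_1/\xi_\infty^2$ has non-zero order along every component of $E$.

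Let $j:Z'\to\widetilde Z_d$ be the inclusion of the complement of $E$. Then $Z'=\pi^{-1}(Q_d^\circ)\times_{X^3}\Pi$, and the natural map $\pi':Z'\to\cU_d$ is a base change of $\pi$. In particular $\pi'$ is proper. Near a point of $E$ the space $Z'$ is, up to a finite group, a product of discs and at least one punctured disc. The local system $\pi'^*\cL$ has non-trivial monodromy on each punctured disc, so its cohomology on this product vanishes. Thus $j_!\pi'^*\cL=Rj_*\pi'^*\cL$. Since $\widetilde Z_d$ is proper over $V$, we conclude that
\begin{equation}\label{eq:clean}
Rr_!\big(R\pi'_*\C\otimes\cL\big)\longrightarrow Rr_*\big(R\pi'_*\C\otimes\cL\big)
\end{equation}
is an isomorphism.

The coarse space of $\oM_d$ is projective with quotient singularities, and $\pi$ is birational. By the decomposition theorem \cite{BBD}, $\IC_{Q_d}$ is a direct summand of $R\pi_*\C[\dim Q_d]$. By proper base change, $\cP$ is a direct summand of $R\pi'_*\C[n_d]$. The map \eqref{eq:clean} comes from a natural transformation, so it is an isomorphism on each summand:
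\[
Rr_!(\cP\otimes\cL)\cong Rr_*(\cP\otimes\cL).
\]
Finally, $r$ is affine and $\cP\otimes\cL$ is perverse. By Artin's theorem \cite[\S4.1]{BBD} the left side lies in perverse degrees $\ge0$ and the right side in perverse degrees $\le0$.
\end{proof}

\subsection{The contribution of defects}
Let $\psi_d$ be the stalkwise Euler characteristic of $Rr_!(\cP\otimes\cL)$. Twisting by a rank one local system does not change Euler characteristics, so $\psi_d(b)=\chi_c(r^{-1}(b),\cP)$. This is an $A$-invariant function on $V$.

\begin{lemma}\label{lem:defect}
We have $\sum_dq^d\psi_d=\Delta_X\sum_dq^d(-1)^{n_d}\varphi_d$.
\end{lemma}
\begin{proof}
Let $C=\PP^1\setminus\{0,1,\infty\}$, and let $C^\theta$ be the space of defects of total degree $\theta$ supported in $C$. Such a defect has no effect on the three incidence conditions. So $r^{-1}(b)$ is the disjoint union over $\theta$ of the products of $C^\theta$ with the fibre of $Z_{d-\theta}$ over $b$. By Theorem \ref{thm:IC}, the stalk of $\cP$ at a point with defect $\sum_j\theta_jx_j$ has Euler characteristic $(-1)^{n_d}\prod_j\kappa(\theta_j)$.

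The space of $m$ distinct ordered points of $C$ has Euler characteristic $m!\binom{\chi(C)}{m}$, and $\chi(C)=-1$. With \eqref{eq:kappa} this gives
\[
\sum_\theta\bar q^{\,\theta}\int_{C^\theta}\prod_j\kappa(\theta_j)\,d\chi
=\sum_{m\ge0}\binom{-1}{m}\big(\Delta_X^{-1}-1\big)^m=\Delta_X .
\]
The claim follows, because $(-1)^{n_d}q^d=(-1)^{n_{d-\theta}}q^{d-\theta}\,\bar q^{\,\theta}$.
\end{proof}

\subsection{Degeneration of conormal varieties}
\begin{lemma}\label{lem:conormal}
If $Y\subset V$ is an irreducible $A$-stable closed subvariety, then $[T_Y^*V]/\e_V$ is a non-negative integer combination of the products $\prod_{i\in I}\gamma_i/(\hbar-\gamma_i)$.
\end{lemma}
\begin{proof}
Choose coordinates $b_1,\dots,b_N$ on $V$ adapted to the weights. Scaling $b_i$ defines a $\C^*$-action on $T^*V$ which commutes with $A\times\C^*$ and preserves the Liouville form $\vartheta$. Let $\mathcal C\subset T^*V$ be an irreducible, $A$-stable, conic Lagrangian. Let $\mathcal T\subset T^*V\times\C$ be the closure of the family of its translates $t\cdot\mathcal C$, $t\ne0$, under this action. The fibre of $\mathcal T$ at $t=0$ is an effective cycle with the same equivariant class as $\mathcal C$. Its components are conic, $A$-stable and stable under the scaling of $b_i$. They are also stable under every coordinate scaling which preserves $\mathcal C$.

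These components are again Lagrangian. Indeed, $dt\wedge\vartheta$ vanishes on $\mathcal T$. At a general point of the special fibre of the normalisation of $\mathcal T$ we can write $t=s^m$ for a local coordinate $s$. Then $ds\wedge\vartheta=0$, so $\vartheta$ vanishes on $\{s=0\}$.

Start from $T_Y^*V$ and do this for $i=1,\dots,N$ in turn. We arrive at an effective sum of conic Lagrangians stable under all coordinate scalings. Each of them is the conormal variety of its projection to $V$, which must be a coordinate subspace $\{b_i=0:i\in I\}$. The class of this conormal variety is $\prod_{i\in I}\gamma_i\prod_{i\notin I}(\hbar-\gamma_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition \ref{prop:chi} and Lemma \ref{lem:defect}, the coefficient of $q^d$ on the left side is $\cc(\psi_d)/\e_V$. By Proposition \ref{prop:perverse} and Section \ref{sec:cc}, $\cc(\psi_d)$ is a non-negative integer combination of classes $[T_Y^*V]$ with $Y$ stable under $A$. Lemma \ref{lem:conormal} finishes the proof.
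\end{proof}

\section{Applications}
We compute two examples, pass to the base manifold, and then treat triple Schubert calculus.

\subsection{Projective space}
\begin{example}\label{ex:Pn}
Let $X=\PP^{n-1}$ and set the torus parameters to zero. Label the cells by their codimensions $0\le a\le n-1$, and put $\cS^{a+n}=q\,\cS^a$. Here $Q_d$ is a projective space, so $\cP$ is a shifted constant sheaf. For the coefficient of $q^d\cS^c$ in $\Delta_X\,\cS^a\star\cS^b$, the general fibre of $\cU_d\to V$ is the complement of three general hyperplanes in $\PP^\delta$, where $\delta=nd+c-a-b$. Its Euler characteristic is $1$ for $\delta=0$, $-1$ for $\delta=1$, and $0$ otherwise. Hence
\[
\big(1-(-1)^nq\big)\,\cS^a\star\cS^b=\cS^{a+b}+\cS^{a+b+1},\qquad 0\le a,b\le n-1 .
\]
For odd $n$ the product $\cS^a\star\cS^b$ itself has coefficients of both signs.
\end{example}

\begin{example}
Let $X=\PP^1$, with positive root $\alpha$, and let $x=\St^1$ be the class of the point $X^1$. Then $\St^0=\hbar+\alpha-x$ and $\e=\St^0-\St^1$. The quantum relation of $T^*\PP^1$ is $x\star x=\alpha x+\frac{q}{1-q}\hbar\,\e$. Dividing twice by $\e$ in the quantum ring, one finds directly that
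\[
(1-q)\,\cS^1\star\cS^1=\frac{\alpha}{\hbar-\alpha}\,\cS^1+q\,\cS^1+q\Big(1+\frac{\alpha}{\hbar-\alpha}\Big)\cS^0,
\]
in agreement with Theorem \ref{thm:pos}.
\end{example}

\subsection{The limit to the base manifold}
Write $\sigma^w=[\overline{X^w}]$ for the Schubert classes of $X$.

\begin{prop}\label{prop:limit}
Let $\Gamma$ be a moving cell such that the weights $\gamma_i$ lie in an open half-space. With the integers of Theorem \ref{thm:general}, the coefficient of $q^d\sigma^w$ in $[\overline\Gamma]\star_X\sigma^v$ is
\[
\sum_{|I|=-\delta_d}k_{d,I}\prod_{i\in I}\gamma_i .
\]
\end{prop}
\begin{proof}
The coefficient in question is the equivariant Gromov--Witten invariant
\[
\nu_d=\int_{\oM_d}\ev_0^*[\overline\Gamma]\,\ev_1^*[\overline{X^v}]\,\ev_\infty^*[\overline{X_w}].
\]
Expand in powers of $\hbar^{-1}$. Lemma \ref{lem:push} gives $\St(\Gamma)/\e=\hbar^{-\operatorname{codim}\Gamma}([\overline\Gamma]+O(\hbar^{-1}))$, and likewise for the two cells. Since $\Lambda(\oM_d)$ is monic in $\hbar$,
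\[
\langle\St(\Gamma),\St^v,\St_w\rangle_d=\hbar^{\delta_d}\big(\nu_d+O(\hbar^{-1})\big).
\]
As $c_1(X)$ is ample, $\delta_{d'}<\delta_d$ whenever $d-d'$ is effective and non-zero. So multiplication by $\Delta_X$ does not affect this leading term, and
\[
\sum_Ik_{d,I}\prod_{i\in I}\frac{\gamma_i}{\hbar-\gamma_i}=\hbar^{\delta_d}\big(\nu_d+O(\hbar^{-1})\big).
\]
The terms on the left with minimal $|I|$ cannot cancel at order $\hbar^{-|I|}$, because the weights lie in an open half-space. Hence $k_{d,I}=0$ for $|I|<-\delta_d$. Comparing the coefficients of $\hbar^{\delta_d}$ proves the claim.
\end{proof}

For Example \ref{ex:standard} this is Mihalcea's theorem \cite{Mi2}, with each positive root occurring at most once in each monomial.

\subsection{Positivity of quantum triple Schubert calculus}\label{sec:triple}
Let $X$ be the manifold of flags $S_1\subset\dots\subset S_m\subset\C^n$ with $\dim S_j=k_j$. Let $A$ be the product of the diagonal tori of two copies $\C^n_y$ and $\C^n_z$ of $\C^n$, with weights $-y_i$ and $-z_j$. It acts on $X$ through the first copy. The representation $V=\operatorname{Hom}(\C^n_y,\C^n_z)$ has the weights $y_i-z_j$, each once, and they lie in an open half-space. For $u\in W^P$ define
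\[
\Gamma_u=\{(\phi,S_\bullet)\in V\times X:\ \phi\text{ is injective on }S_m\text{ and }\phi(S_\bullet)\in X^u\}.
\]

\begin{lemma}\label{lem:matrix}
The variety $\Gamma_u$ is a moving cell, and $[\overline{\Gamma_u}]=\fS_u(x;z)$, where the $x_i$ are the Chern roots of the dual tautological flag.
\end{lemma}
\begin{proof}
On the open set where $\phi$ is injective on $S_m$, the map $(\phi,S_\bullet)\mapsto\phi(S_\bullet)$ is smooth with irreducible fibres. So $\Gamma_u$ is smooth and irreducible, and its closure in this open set is the preimage of $\overline{X^u}$. Let $\xi$ be the product over $j$ of the minors of $\phi|_{S_j}$ in the rows $u(1),\dots,u(k_j)$. It is a section of $L=\bigotimes_j\det S_j^*$. It vanishes outside the open set, and inside it equals $p_u(\phi(S_\bullet))$. This proves (a).

The group $\mathrm{GL}(\C^n_y)$ acts diagonally on $V\times X$ and preserves $\Gamma_u$. Choose a log resolution of $(\overline{\Gamma_u},\overline{\Gamma_u}\setminus\Gamma_u)$ which is equivariant for this group and for the torus of $\C^n_z$. Its strata map equivariantly to the homogeneous space $X$, so they are smooth over $X$. This proves (b).

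Finally, the restriction map from $V\times X$ to the bundle $\operatorname{Hom}(S_m,\C^n_z)$ is a surjection of vector bundles. The variety $\overline{\Gamma_u}$ is the preimage of the bundle of matrix Schubert varieties for $u$. Its class is $\fS_u(x;z)$ by Fulton's formula \cite{Ful}.
\end{proof}

Theorem \ref{thm:general} and \eqref{eq:expand} now give a positive triple calculus for cotangent bundles.

\begin{cor}\label{cor:cot-triple}
Each coefficient of $q^d\cS^w$ in $\Delta_X\,\cS(\Gamma_u)\star\cS^v$ is a non-negative integer combination of square-free monomials in the fractions $(y_i-z_j)/(\hbar-y_i+z_j)$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
The positivity statement is Proposition \ref{prop:limit} for $\Gamma_u$. It remains to compare with \cite{KV}. There $X=\Gr(k;n)$, and the triple product of partitions $\lambda,\mu$ in the $k\times(n-k)$ rectangle is defined by applying the factorial Schur polynomial $s_\lambda(X^q|z)$ in the quantised Chern roots to $\sigma^\mu$. The polynomials $s_\rho(x|y)$, with $\rho$ in the rectangle, form a basis of the symmetric polynomials of degree at most $n-k$ in each variable. So there is a polynomial identity
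\[
s_\lambda(x|z)=\sum_\rho a_\rho(y,z)\,s_\rho(x|y)
\]
with all $\rho$ in the rectangle. By the quantum Satake isomorphism \cite[\S3.2]{KV}, the operator $s_\rho(X^q|y)$ is quantum multiplication by $\sigma^\rho$. Hence $s_\lambda(X^q|z)$ is quantum multiplication by the class $\sum_\rho a_\rho\sigma^\rho$. This class is $\fS_u(x;z)$ for the Grassmannian permutation $u$ of shape $\lambda$. The coefficients of \cite{KV} are therefore the $C_{uv}^{w,d}(y,z)$.
\end{proof}

\appendix
\section{Logarithmic Chern classes on stacks}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:push}]
By Section \ref{sec:cc}, the claim is the homogeneous form of
\begin{equation}\label{eq:app}
r_*\big(c(T_\cY(-\log D))\cap[\cY]\big)=c_*(\varphi),
\end{equation}
where $c_*$ is the equivariant Chern--Schwartz--MacPherson transformation. The latter is defined on finite-dimensional Borel constructions \cite{Oh1}. So it suffices to prove \eqref{eq:app} without a torus action.

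On a smooth variety one has $c(T_\cY(-\log D))\cap[\cY]=c_*(1_{\cY\setminus D})$ \cite{Alu}. If the crossings are not simple, one first blows up strata of $D$, under which the logarithmic tangent bundle pulls back. Ohmoto \cite{Oh1,Oh2} extends $c_*$ to quotient stacks, again through Borel constructions. The extension agrees with the usual transformation on schemes and commutes with proper representable push-forward. The formula for $1_{\cY\setminus D}$ carries over, since the Borel constructions are smooth varieties.

The map $r$ need not be representable. Choose a finite surjection $h:Y'\to\cY$ from a scheme \cite{Vis}. For $y'\in Y'$ let $m(y')$ be the number of points in the fibre of $h$ over $h(y')$, and put $\eta=h^*(1_{\cY\setminus D})/m$. Then $h_*\eta=1_{\cY\setminus D}$. The automorphism group of a point of $\cY$ acts freely on the fibre of $h$ over it, because $Y'$ is a scheme. Hence $(rh)_*\eta=\varphi$. Both $h$ and $rh$ are proper and representable, so
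\[
r_*c_*(1_{\cY\setminus D})=r_*h_*c_*(\eta)=c_*((rh)_*\eta)=c_*(\varphi).\qedhere
\]
\end{proof}

\end{document}
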